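# A short proof of the almost-linear bound for minsum $k$-sink location on paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higashikawa, Katoh, Teruyama and Watase showed that the minsum $k$-sink problem on a dynamic flow path with $n$ vertices can be solved in time $\min\{O(kn),\,n2^{O(\sqrt{\log k\log\log n})}\}\cdot\log^3 n$, for both confluent and non-confluent flows. We give a short proof, which also improves $\log^3 n$ to $\log^2 n$. The main observation is that the arrival curve at a vertex is obtained from the curve at the next vertex by replacing a prefix with a curve of a single slope. One sweep therefore records all the curves, and no upper envelopes need to be merged.

## 1. Introduction

### The problem

We use the model and objective of [HKTW]. The vertices of the path are points $0=x_1<\dots<x_n$, where $n\ge2$ and distance is measured in travel time. Vertex $x_j$ holds supply $w_j>0$. Put $W_j=w_1+\dots+w_j$, $W_0=0$ and $W=W_n$. The edge $[x_h,x_{h+1}]$ has capacity $c_h>0$, and we write $s_h=1/c_h$. For points $p<q$ of the path, $s(p,q)$ is the largest $s_h$ over the edges meeting the open interval $(p,q)$.

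Number the evacuees from left to right by $z\in[0,W]$. The times at which evacuee $z$ reaches a sink $p$ from the right and from the left are

$$
\begin{aligned}
\theta_p^+(z)&=\max\{x_j-p+s(p,x_j)(z-W_{j-1}) : x_j>p,\ W_{j-1}<z\},\\
\theta_p^-(z)&=\max\{p-x_j+s(x_j,p)(W_j-z) : x_j<p,\ W_j>z\}.
\end{aligned}\tag{1}
$$

Throughout, $\max\emptyset=0$. Let

$$\Phi_{p,q}(d)=\int_0^d\theta_p^+ +\int_d^W\theta_q^- .$$

For $1\le k\le n$, a solution consists of sinks $p_1<\dots<p_k$ on the path and dividers $d_1<\dots<d_{k-1}$ in a set $D$. The divider $d_r$ separates the evacuees sent to $p_r$ from those sent to $p_{r+1}$. It must lie between the total supplies of $[0,p_r]$ and $[0,p_{r+1}]$. In the *non-confluent* model $D=[0,W]$, and in the *confluent* model $D=\{W_0,\dots,W_n\}$. The goal is to minimize the aggregate evacuation time

$$
\int_0^W\theta^-_{p_1}+\sum_{r=1}^{k-1}\Phi_{p_r,p_{r+1}}(d_r)+\int_0^W\theta^+_{p_k}.\tag{2}
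$$

Arithmetic operations and comparisons take unit time.

### Previous results

Write $M(n,k)=\min\{kn,\ n2^{O(\sqrt{\log k\log\log n})}\}$.

For confluent flows, Higashikawa, Golin and Katoh [HGK] obtained time $O(nM(n,k))$ with uniform capacities. Benkoczi et al. [BBHKK] obtained $O(kn\log^3n)$ with uniform capacities and $O(kn\log^4n)$ in general.

The main theorem of [HKTW] gives $O(M(n,k)\log^3n)$ in both models. A second theorem there gives $O(M(n,k)\log^2 n)$ for uniform capacities. I know of no other proof of these bounds. The proof reduces the problem to a shortest path with a prescribed number of links in a Monge graph, and most of its work goes into computing one link weight in $O(\log^3n)$ time.

Chi and Lian [CL] recently gave a faster algorithm for the general Monge path problem. Combined with [HKTW], it yields $O(n\log^3n\log(k+1))$, but it does not simplify the computation of the weights.

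### What is new

**Theorem 1.** *For arbitrary capacities, in both the confluent and the non-confluent model, an optimal solution can be found deterministically in time*

$$\min\bigl\{O(kn\log^2n),\ n2^{O(\sqrt{\log k\log\log n})}\log^2n\bigr\}.$$

This implies both theorems of [HKTW]. The new ingredients are the splicing lemma (Lemma 4) and the integral formula that follows from it (Corollary 5). The two proofs compare as follows.

| | [HKTW] | This paper |
|---|---|---|
| Monge inequality | three cases for each model, with three auxiliary lemmas | one exchange argument for both models |
| Stored data | a segment tree with four structures at every node, two of them persistent trees | one persistent tree, one tree of maxima and one sorted set per direction |
| Computing a weight | four phases, merging $O(\log n)$ envelopes by nested case analysis | one binary search and one formula |

Several ideas are borrowed. The sink-to-sink graph and the use of $z$ as the variable come from [HKTW]. Merging clusters of evacuees with a heap and keeping sums of their squared masses come from [BBHKK]. Lemma 2 is the standard argument that a $(\min,+)$ product of Monge matrices is Monge. Path copying is classical [ST] and is also used in [HKTW].

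Apart from textbook data structures, Theorem 1 uses only the following general result, which [HKTW] also uses.

**Fact (Monge paths).** *Consider the complete acyclic digraph on $N$ ordered nodes. Suppose its real weights can each be computed in time $t\ge1$ and satisfy*

$$\omega(p,q)+\omega(p',q')\le\omega(p,q')+\omega(p',q)\qquad(p<p'<q<q').$$

*Then a lightest path with exactly $\ell$ links from the first node to the last can be found deterministically*

1. *in time $O(\ell Nt)$* [AKMSW, AST];
2. *in time $N2^{O(\sqrt{\log\ell\log\log N})}\,t$, if $\ell=\Omega(\log N)$* [S].

## 2. Reduction to a Monge path

All values in (1) are at most $K=x_n+W\max_hs_h$. Introduce two dummy sinks $\pm\infty$ with $\theta^+_{-\infty}\equiv\theta^-_{+\infty}\equiv K$. By (1), for each fixed $z$, the value $\theta_p^+(z)$ is nonincreasing in $p$ and $\theta_p^-(z)$ is nondecreasing in $p$. Define

$$\omega(p,q)=\min_{d\in D}\Phi_{p,q}(d).$$

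By the choice of $K$, for points $p,q$ of the path,

$$
\omega(-\infty,q)=\int_0^W\theta_q^-,\qquad \omega(p,+\infty)=\int_0^W\theta_p^+,\qquad \omega(-\infty,+\infty)=KW.\tag{3}
$$

The *cost* of a nonempty set of sinks is the total $\omega$-weight of the path that goes from $-\infty$ through these sinks, in order, to $+\infty$. Equivalently, it is the minimum of (2) when the dividers range freely over $D$. We ignore the other constraints on dividers for now, since the dividers we compute will satisfy them.

**Lemma 2.** *If $p\le p'\le q\le q'$, with $p'$ and $q$ on the path, then*

$$\omega(p,q)+\omega(p',q')\le\omega(p,q')+\omega(p',q).$$

*Proof.* Let $y,z\in D$ attain $\omega(p,q')$ and $\omega(p',q)$ respectively, and let $A$ be the right-hand side. If $y\le z$, then

$$\Phi_{p,q}(y)+\Phi_{p',q'}(z)=A+\int_y^z(\theta_q^--\theta_{q'}^-)\le A.$$

If $z<y$, then

$$\Phi_{p,q}(z)+\Phi_{p',q'}(y)=A+\int_z^y(\theta_{p'}^+-\theta_p^+)\le A.\qquad\square$$

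The next lemma is known [HGK]. We prove it for completeness.

**Lemma 3.** *Some minimum-cost set of $k$ sinks consists of vertices.*

*Proof.* Take a minimum-cost set and fix dividers attaining its cost. While a sink $p$ moves in the interior of an edge, the index sets and slopes in (1) do not change, so (2) is affine in $p$. When $p$ reaches an end of the edge, the index sets can only shrink and the slopes can only drop. The value of (2) there is therefore at most its limit.

Hence we can slide a non-vertex sink, without increasing (2), until it reaches a vertex or another sink. In the latter case we merge the two, discarding a nonnegative term of (2). Repeating this leaves at most $k$ sinks, all at vertices.

For a vertex $q=x_i$, the divider $W_i$ shows that $\omega(q,q)=0$. Lemma 2 with $p'=q$ then gives $\omega(p,q)+\omega(q,q')\le\omega(p,q')$. So we may add vertices until there are $k$ sinks, without increasing the cost. $\square$

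It thus suffices to find a lightest $(k+1)$-link path on the nodes $-\infty,x_1,\dots,x_n,+\infty$. By Lemma 2 the Fact applies. It remains to compute $\omega$ quickly.

## 3. The splicing lemma

We study $\theta^+$. The functions $\theta^-$ are handled by reflecting the path and replacing $z$ by $W-z$.

Put $s_{ij}=\max(s_i,\dots,s_{j-1})$ for $i<j$, and let

$$\lambda_j(s,z)=x_j+s\,(z-W_{j-1}).$$

Call $j$ *available* at $z$ if $W_{j-1}<z$. The *arrival curve* of vertex $i$ is

$$T_i(z)=\max\{\lambda_j(s_{ij},z): j>i,\ j\text{ available at }z\}.\tag{4}$$

Thus $\theta^+_{x_i}=T_i-x_i$ on $(W_i,W]$, while $\theta^+_{x_i}=T_i=0$ on $[0,W_i]$. Clearly $T_i\ge T_{i+1}$ and $T_n\equiv0$.

The lines in (4) have different slopes. Lines of equal slope are much easier to compare: for $a<j$ and every $z$,

$$
\lambda_a(s,z)\ge\lambda_j(s,z)\iff s\ge\rho(a,j):=\frac{x_j-x_a}{W_{j-1}-W_{a-1}}.\tag{5}
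$$

**The sweep.** Start with the empty list $S_n$. For $i=n-1,\dots,1$, obtain the increasing list $S_i$ from $S_{i+1}$ as follows.

> *Step $i$.* Put $i+1$ at the front. Then, while the list contains neighbours $a<j$ with $\rho(a,j)\le s_i$, delete $j$.

Informally, the list holds the heads of the queues, and $j$ is deleted when its queue joins the one in front. Define the single-slope curve

$$g_i(z)=\max\{\lambda_j(s_i,z): j\in S_i,\ j\text{ available at }z\}.\tag{6}$$

Neighbours in $S_i$ satisfy $\rho>s_i$. So by (5), **the last available member of $S_i$ attains the maximum in (6)**.

Since $s_i\le s_{ij}$, we have $g_i\le T_i$. The next lemma shows that this lower bound is exact wherever $T_i$ differs from $T_{i+1}$.

**Lemma 4 (splicing).** *For each $i<n$ there is $b_i\in[W_{i+1},W]$ such that*

$$T_i=g_i\ge T_{i+1}\ \text{ on }[0,b_i],\qquad T_i=T_{i+1}>g_i\ \text{ on }(b_i,W].$$

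*Proof.* All three functions vanish on $[0,W_i]$. For $z>W_i$, let $j(z)$ be the smallest index attaining the maximum in (4).

The function $j(z)$ is nondecreasing. Indeed, at $z$ the line of $j(z)$ is strictly above the lines of all smaller indices. Its slope is at least theirs, so it stays strictly above them as $z$ grows. Hence

$$I=\{z\in(W_i,W]: s_{i,j(z)}=s_i\}$$

is an initial segment of $(W_i,W]$. It contains $(W_i,W_{i+1}]$, where $j(z)=i+1$. Let $b_i=\sup I$. Now fix $z>W_i$ and write $j=j(z)$.

*Suppose $z\in I$.* We claim that $j\in S_i$. Otherwise $j$ was deleted at some step $h\ge i$ because of a neighbour $a$ with $h<a<j$. Then

$$\rho(a,j)\le s_h\le s_{ij}=s_i .$$

The index $a$ is available at $z$, and (5) gives

$$\lambda_a(s_{ia},z)\ge\lambda_a(s_i,z)\ge\lambda_j(s_i,z)=T_i(z).$$

This contradicts the minimality of $j$. So $j\in S_i$, and $g_i(z)\ge\lambda_j(s_i,z)=T_i(z)$. Therefore $T_i(z)=g_i(z)\ge T_{i+1}(z)$.

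*Suppose $z\notin I$.* Then $s_{ij}>s_i$, so $j>i+1$ and $s_{ij}=s_{i+1,j}$. The maximizing line thus also occurs in $T_{i+1}$, which gives $T_i(z)=T_{i+1}(z)$. Moreover, every available $a>i$ satisfies

$$\lambda_a(s_i,z)\le\lambda_a(s_{ia},z)\le T_i(z).$$

The first inequality is strict if $a\ge j$, and the second is strict if $a<j$. Hence $g_i(z)<T_i(z)$.

We have shown that $I=\{z\in(W_i,W]: g_i(z)\ge T_{i+1}(z)\}$. Both $g_i$ and $T_{i+1}$ are left-continuous, so $b_i\in I$. $\square$

Set $b_n=W$, noting that $T_n=g_n\equiv 0$. Define

$$F_i(z)=\int_0^zT_i,\qquad G_i(z)=\int_0^zg_i,\qquad R_i=F_i(W).$$

**Corollary 5.** *Let $1\le i\le n$.*

(a) *$T_i$ is affine on each open interval between consecutive points of $Z_i=\{W_0,\dots,W_n\}\cup\{b_i,\dots,b_n\}$.*

(b) *For $z\in[0,W]$, let $h$ be the least index with $h\ge i$ and $b_h\ge z$. Then*

$$T_i(z)=g_h(z),\qquad F_i(z)=R_i-R_h+G_h(z).\tag{7}$$

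*Proof.* Each $g_i$ is affine between consecutive $W_j$. So (a) follows from Lemma 4 by downward induction on $i$.

For (b), every $r$ with $i\le r<h$ has $b_r<z$, so $T_r=T_{r+1}$ on $[z,W]$. Thus $T_i=T_h$ on $[z,W]$. This gives $T_i(z)=T_h(z)$ and $R_i-F_i(z)=R_h-F_h(z)$. Finally, $T_h=g_h$ on $[0,z]$ because $z\le b_h$. $\square$

## 4. Computing the weights

**Lemma 6.** *After $O(n\log n)$ preprocessing, $g_h(z)$ and $G_h(z)$ can be computed in $O(\log n)$ time for any $h$ and $z$.*

*Proof.* Run the sweep on a doubly linked list, keeping the neighbouring pairs in a min-heap keyed by $\rho$. Each index is inserted and deleted at most once, and each such event changes $O(1)$ pairs. This takes $O(n\log n)$ time.

Give each member $j$ of the current list the mass $m_j=W_{j'-1}-W_{j-1}$, where $j'$ is its successor, or $n+1$ if it has none. Non-members have mass $0$. Each event changes at most two masses.

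Keep a balanced binary tree with leaves $1,\dots,n$, in which each node stores the sums of $m_j$, $x_jm_j$ and $m_j^2$ over its leaves. To change a mass, make an updated copy of the path from the root to its leaf, sharing all other nodes with the old tree. This costs $O(\log n)$ and leaves the old version intact. Save the root at the end of each step.

If $z\le W_h$, then $g_h(z)=G_h(z)=0$. Otherwise, descend the version saved at step $h$ to the first leaf $j$ at which the cumulative mass reaches $z-W_h$. Since $S_h$ begins with $h+1$, this $j$ is the last member of $S_h$ available at $z$.

For each $a\in S_h$, we have $g_h=\lambda_a(s_h,\cdot)$ on $(W_{a-1},W_{a-1}+m_a]$. Hence, with $u=z-W_{j-1}$,

$$
g_h(z)=x_j+s_hu,\qquad
G_h(z)=\sum_{a<j}x_am_a+x_ju+\frac{s_h}{2}\Bigl(\sum_{a<j}m_a^2+u^2\Bigr).
$$

Both sums are collected during the descent. $\square$

We use the following routine twice.

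**Threshold search.** Let $Z\subset[0,W]$ be a set of $O(n)$ points, including $0$ and $W$, stored in a balanced search tree. Let $\Delta$ be a function that is affine on each open interval between consecutive points of $Z$. Suppose that $\{z:\Delta(z)\ge0\}$ is an interval containing $0$. Then its supremum can be found with $O(\log n)$ evaluations of $\Delta$.

Indeed, if $\Delta(W)\ge0$, return $W$. Otherwise, binary search finds consecutive points $u<v$ of $Z$ with $\Delta(u)\ge0>\Delta(v)$. Two more evaluations determine the affine function $\Delta$ on $(u,v)$. Return the supremum of $\{u\}\cup\{z\in(u,v):\Delta(z)\ge0\}$. No continuity at the points of $Z$ is needed.

**Lemma 7.** *After $O(n\log^2n)$ preprocessing, $Z_1$ is known, and $T_i(z)$ and $F_i(z)$ can be computed in $O(\log n)$ time for any $i$ and $z$.*

*Proof.* Store each $b_h$, once it is known, at leaf $h$ of a balanced binary tree whose nodes hold subtree maxima. Suppose $b_h$ and $R_h$ are known for all $h\ge i$. The tree finds the least $h\ge i$ with $b_h\ge z$ in $O(\log n)$ time. Then (7) and Lemma 6 give $T_i(z)$ and $F_i(z)$ in $O(\log n)$ time.

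Start from $b_n=W$, $R_n=0$ and $Z_n$, and process $i=n-1,\dots,1$. When we reach $i$, we can already evaluate $T_{i+1}$ and $F_{i+1}$. By Lemma 4 and Corollary 5(a), threshold search on $Z_{i+1}$ with $\Delta=g_i-T_{i+1}$ returns $b_i$, in $O(\log^2n)$ time. Lemma 4 then gives

$$R_i=G_i(b_i)+R_{i+1}-F_{i+1}(b_i).$$

Insert $b_i$ into the tree of maxima, and into $Z_{i+1}$ to obtain $Z_i$. $\square$

**Lemma 8.** *After $O(n\log^2n)$ preprocessing, every link weight on the nodes $-\infty,x_1,\dots,x_n,+\infty$ can be computed in $O(\log^2n)$ time, in either model. For $\omega(x_i,x_j)$ with $i<j$, we also obtain a minimizing divider in $[W_i,W_{j-1}]$.*

*Proof.* Apply Lemma 7 to the path and to its reflection. Since

$$\int_0^z\theta^+_{x_i}=F_i(z)-x_i\max(0,z-W_i),$$

we can evaluate and integrate every $\theta^\pm_{x_i}$ in $O(\log n)$ time. This gives the weights in (3).

Let $Z$ be the union of $Z_1$ and the corresponding set for the reflected path, mapped back by $z\mapsto W-z$. It has $O(n)$ points, and we sort it once. All the functions $\theta^\pm_{x_i}$ are affine between its consecutive points.

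For $i<j$, put $\Delta=\theta^-_{x_j}-\theta^+_{x_i}$. By (1), $\Delta$ is nonincreasing, is nonnegative on $[0,W_i]$, and is negative on $(W_{j-1},W]$. Threshold search therefore finds, in $O(\log^2n)$ time,

$$d^*=\sup\{z:\Delta(z)\ge0\}\in[W_i,W_{j-1}].$$

The function $\Phi_{x_i,x_j}(d)=\Phi_{x_i,x_j}(0)-\int_0^d\Delta$ is nonincreasing up to $d^*$ and nondecreasing afterwards. So $d^*$ is optimal in the non-confluent model. In the confluent model, take the better of the largest $W_r\le d^*$ and the smallest $W_r\ge d^*$; both lie in $[W_i,W_{j-1}]$. Finding these candidates and evaluating $\Phi_{x_i,x_j}$ at them takes $O(\log n)$ time. $\square$

## 5. Proof of Theorem 1

Preprocess as in Lemma 8, and apply the Fact with $N=n+2$, $\ell=k+1$ and $t=O(\log^2n)$. By Lemmas 2 and 3, this yields a minimum-cost set of sinks $x_{i_1}<\dots<x_{i_k}$.

Another $k-1$ calls to Lemma 8 give minimizing dividers $d_r\in D\cap[W_{i_r},W_{i_{r+1}-1}]$. They are strictly increasing and lie in the required ranges. The solution is therefore feasible. It is optimal because it minimizes (2) even when the dividers range freely over $D$.

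Part 1 of the Fact gives total time $O(kn\log^2n)$. Part 2 gives $n2^{O(\sqrt{\log k\log\log n})}\log^2n$ when $k\ge\log n$. When $k<\log n$, we have $k\le2^{\sqrt{\log k\log\log n}}$, so the first bound implies the second. $\blacksquare$

**Remark.** Chi and Lian [CL] solve the problem in the Fact in time $O(Nt\log(\ell+1))$. With their algorithm, the same proof gives time $O(n\log^2n\log(k+1))$ in both models. Theorem 1 does not depend on their result.
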